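\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Kinetic reaction networks]{Kinetic reaction networks with large data: decay to equilibrium and macroscopic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetic transport coupled to an arbitrary complex balanced network of mass action reactions, for initial data which only have finite entropy. Global renormalized solutions are constructed. In the presence of scattering, their diffusive limits are renormalized solutions of the corresponding reaction-diffusion system, without restrictions on the reaction orders, the molecular masses, or the dimension. The fast-reaction limit is justified for networks with unique equilibria. In the absence of boundary equilibria all solutions decay to equilibrium, and the optimal general rate for the time averaged distance is $1/\log t$.
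\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}
This work is concerned with the system
\begin{equation}\label{kin}
\eps^2\partial_t f_i+\eps v\cdot\nabla_x f_i=\sigma_i(\rho_i\chi_i-f_i)+\kappa\big(b_i(\rho)\chi_i-\nu_i(\rho)f_i\big),\qquad f(t=0)=f_0,
\end{equation}
for the phase space densities $f_1,\dots,f_N\ge0$ of $N$ chemical species. Here $x\in\TT^d$, the unit torus, $v\in\R^d$, $d\ge1$, and $\rho_i=\int f_i\ud v$. The constants $\sigma_i\ge0$ are rates of scattering by a background at rest. The parameters $\eps,\kappa\in(0,1]$ measure the mean free path and the relative speed of the reactions.

The chemistry consists of finitely many reactions $y_r\to y_r'$ between \emph{complexes} $y_r,y_r'\in\mathbb N_0^N$, with rate constants $k_r>0$. With $F_r=k_r\rho^{y_r}$, the loss, gain, and net production rates are
\[
a_i=\nu_i\rho_i=\sum_r y_{r,i}F_r,\qquad b_i=\sum_r y'_{r,i}F_r,\qquad R=b-a .
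\]
On $\R^N$ we use the norm $|w|=\sum_i|w_i|$, and $p\ge2$ is a bound for the sizes $|y|$ of the complexes. Reaction products and scattered particles receive the velocity profiles $\chi_i$. We assume that
\begin{equation}\label{chi}
\chi_i>0\text{ is continuous and even},\qquad \int\chi_i\ud v=1,\qquad \int e^{\alpha|v|^2}\chi_i\ud v<\infty
\end{equation}
for some $\alpha>0$. This covers Maxwellians with arbitrary molecular masses. The network is assumed to be \emph{complex balanced} \cite{HJ}: there is $\rho^*\in(0,\infty)^N$ such that
\begin{equation}\label{cb}
\sum_{r:\,y_r=y}F_r(\rho^*)=\sum_{r:\,y_r'=y}F_r(\rho^*)\qquad\text{for every complex }y.
\end{equation}
This includes all networks with detailed balance. Since a positive circulation on a graph is a sum of cycles, every reaction lies on a directed cycle. Assumptions \eqref{chi} and \eqref{cb} are in force throughout.

If the rows of the matrix $W$ span the orthogonal complement of the vectors $y_r'-y_r$, then formally
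\begin{equation}\label{cons}
\partial_tW\rho+\nabla_x\cdot WJ=0,\qquad J_i=\frac1\eps\int vf_i\ud v .
\end{equation}
Let $\Psi(s,t)=s\log(s/t)-s+t$, extended to $[0,\infty)^2$ by lower semicontinuity, and let $F_r'=k_r(\rho^*)^{y_r-y_r'}\rho^{y_r'}$. By \eqref{cb}, $\sum_{y_r=y}F_r=\sum_{y_r'=y}F_r'$ for every complex $y$, whence
\begin{equation}\label{Gamma}
R=\sum_r(F_r-F_r')y_r',\qquad -R\cdot\log(\rho/\rho^*)=\sum_r\Psi(F_r,F_r')=:\Gamma(\rho).
\end{equation}
The elements of $\mathcal E=\{\rho\ge0:\Gamma(\rho)=0\}$ are called \emph{equilibria}. In terms of $u_i=f_i/\chi_i$, the system reads
\[
\T_\eps u_i:=(\eps^2\partial_t+\eps v\cdot\nabla_x)u_i=q_i:=\kappa R_i+\omega_i(\rho_i-u_i),\qquad \omega_i=\sigma_i+\kappa\nu_i(\rho).
\]
The entropy $H(f)=\sum_i\iint\Psi(u_i,\rho_i^*)\chi_i\ud v\ud x$ formally satisfies $\eps^2\frac{\rm d}{{\rm d}t}H=-\cD$, where
\begin{gather*}
\cD=\int\bar e\ud x,\qquad \bar e=\kappa\Gamma+\sum_i\int e_i\chi_i\ud v,\\
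e_i=\omega_i\Psi(u_i,\rho_i)+(\sigma_i\rho_i+\kappa b_i)\Psi(1,u_i/\rho_i).
\end{gather*}
The last term is omitted where $\rho_i=0$, and $0\cdot\infty=0$. We also write
\[
U=|u|,\qquad e=\kappa\Gamma+\sum_ie_i,\qquad \cA(\rho)=\sum_i\omega_i\rho_i .
\]
Note that $\int_{B_V}e\ud v\le C_V\bar e$ on every ball $B_V=\{|v|<V\}$. Constants $C$ may depend on $d$, the network, $\sigma_i$, $\chi_i$, and a bound for $H(f_0)$, but not on $\eps$ or $\kappa$.

For the reaction $\emptyset\rightleftharpoons A+B$ without scattering, \eqref{kin} is the model of Neumann and Schmeiser \cite{NS}. They proved exponential decay near equilibrium and the fast-reaction limit. Favre, Pirner, and Schmeiser \cite{FPS} added scattering, removed the smallness assumption, and derived the reaction-diffusion limit. Both papers require $u$ to be bounded from above and away from zero. These bounds are propagated by a maximum principle which is special to this reaction. Networks of first order reactions are treated in \cite{FS}. For reactive Boltzmann equations, existence results \cite{Pol} and formal reaction-diffusion limits \cite{BD} are available, the latter being rigorous in a linear case. A rigorous passage from kinetic models to nonlinear reaction-diffusion systems is named as a goal in \cite{FS,FPS}.

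On the macroscopic level the theory is much more general. Fischer \cite{Fi1,Fi2} proved global existence of renormalized solutions and weak-strong uniqueness for all entropy dissipating reaction-diffusion systems. Fellner and Tang \cite{FT} showed that, for complex balanced networks without boundary equilibria, these solutions decay exponentially.

Our main result, Theorem \ref{thm:RD}, connects the two levels: \emph{for every complex balanced network with scattering and all data of finite entropy, the solutions of \eqref{kin} with $\kappa=\eps^2$ converge along subsequences to renormalized solutions of the reaction-diffusion system.} The difficulty is that no estimate makes the reaction terms integrable. Small, very dense regions could act as catalysts and leave an extra reaction term in the limit. We exclude this by showing that few particle paths meet such regions, however fast the particles are.

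The necessary existence theory is given in Section \ref{sec:ex}. Section \ref{sec:long} deals with the decay to equilibrium. In contrast to \cite{FPS,FT}, the decay is in general not exponential, and we determine the optimal rate for the time averaged distance. Section \ref{sec:limit} contains the fast-reaction limit and the proof of the main result. Uniqueness for \eqref{kin} is not addressed, and from Section \ref{sec:long} on we need $\sigma_i>0$.

Several tools are borrowed. Renormalization goes back to DiPerna and Lions \cite{DL}. The joint truncation of all species, the logarithmic cutoff, and the removal of defect measures by a chain rule are from \cite{Fi1,Fi2}. Square root fluctuations are used as in \cite{MT}. The energy estimate in Lemma \ref{lem:lines} is a classical device from the theory of projections, see \cite{Mat}.

\subsection{Existence of solutions}\label{sec:ex}
We shall use $\Psi(s,t)\ge(\sqrt s-\sqrt t)^2$ and, for $\eta\in(0,1)$ and $\tau\in\R$,
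\begin{equation}\label{elem}
|s-t|\le2\sqrt{t\Psi}+\Psi,\qquad s\le C_\eta t+\eta\Psi,\qquad s\tau\le\Psi+t(e^\tau-1),
\end{equation}
where $\Psi=\Psi(s,t)$. The last inequality and Jensen's inequality show that $H(f)\le H(f_0)$ implies
\begin{equation}\label{apriori}
\iint(1+|v|^2+\log_+u_i)f_i\ud v\ud x\le C,\qquad \int_{|\rho|>L}|\rho|\ud x\le\frac C{\log L}\quad(L\ge2).
\end{equation}
The following pointwise estimates say that the dissipation controls all reaction rates wherever all species are bounded at one and the same velocity.

\begin{lemma}\label{lem:point}
For arbitrary $\rho,u\in[0,\infty)^N$, $\kappa\in(0,1]$, and $\eta\in(0,1)$,
\begin{gather}
\kappa|R|+\sum_i\omega_i|u_i-\rho_i|\le C\big(\sqrt{\cA e}+e\big),\qquad \cA\le C(U+\kappa U^p+e),\label{pt1}\\
\kappa(|a|+|b|)\le C_\eta\kappa(1+U)^p+\eta e,\qquad \kappa\nu_iu_i\le C_\eta\kappa a_i+\eta e_i .\label{pt2}
\end{gather}
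\end{lemma}
\begin{proof}
Every complex is the reactant complex of some reaction, so $\kappa F_r'\le C\cA$ if $y_r'\ne0$. The first estimate thus follows from \eqref{Gamma} and \eqref{elem}. The function $\cA$ is a sum of terms $\sigma_j\rho_j$ and of multiples of $\kappa\rho^y$ with $y\neq0$. A term containing a factor $\rho_j>2U$ is at most $C\omega_j\rho_j\le Ce_j$, and the others are at most $C(U+\kappa U^p)$.

Given a complex $y$, choose a reaction $\tilde y\to y$ and a path of reactions leading from $y$ back to $\tilde y$. Applying the second inequality of \eqref{elem} to $(F_r,F_r')$ along this path gives $\rho^y\le C_\eta\rho^{\tilde y}+\eta\Gamma$. Let $M>1$. If $\rho_j>M(1+U)$ for some $j$ with $y_j>0$, then
\[
\kappa\rho^{\tilde y}\le C\kappa b_j\le Ce_j/\Psi(1,1/M).
\]
For large $M=M(\eta)$ this yields $\kappa\rho^y\le2\eta e$. If there is no such $j$, then $\rho^y\le M^p(1+U)^p$. This proves the third estimate, and the fourth is \eqref{elem} applied to $(u_i,\rho_i)$.
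\end{proof}

In particular, for $L\ge1$,
\begin{equation}\label{qbound}
|q|\le\kappa|R|+\sum_i\omega_i|u_i-\rho_i|\le C\big(L^{p/2}\sqrt e+e\big)\qquad\text{on }\{U\le L\},
\end{equation}
so that the following definition is meaningful.

\begin{definition}
A nonnegative $f\in C([0,\infty);L^1(\TT^d\times\R^d))^N$ with $f(0)=f_0$ is a \emph{renormalized solution} of \eqref{kin} if
\begin{equation}\label{entropy}
H(f(t))+\eps^{-2}\int_0^t\cD\ud s\le H(f_0)\qquad\text{for all }t\ge0,
\end{equation}
and if \eqref{cons} and $\T_\eps\xi(u)=\nabla\xi(u)\cdot q$ hold in the sense of distributions, for all $\xi\in C^1([0,\infty)^N)$ with compactly supported gradient.
\end{definition}

Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. The truncations
\[
\varphi^L(w)=\zeta(|w|/L)\,w+(1-\zeta(|w|/L))\,(L,\dots,L),\qquad w\in[0,\infty)^N,
\]
are Lipschitz uniformly in $L$. They equal $w$ for $|w|\le L$, are constant for $|w|\ge2L$, and satisfy $|\varphi^L(w)|\ge\min\{|w|,L\}$. Along almost every characteristic line, all $\varphi^L(u)$ are locally absolutely continuous. Hence $U$ is continuous there with values in $[0,\infty]$, and $\T_\eps u=q$ holds where $U<\infty$. On a segment on which $q$ is integrable, $U$ is bounded and the equation holds throughout.

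We need a quantitative averaging lemma for bounded functions. Let $\T=\T_1$ and $z=(t,x)$.

\begin{lemma}\label{lem:av}
Let $\mathcal O'\Subset\mathcal O\subset\R^{1+d}$ be bounded and open. Let $g\in L^\infty(\mathcal O\times B_V)$ with $\T g\in L^1(\mathcal O\times B_V)$, and $\tilde g=\int_{B_V}g\ud v$. Then, for small $h\in\R^{1+d}$,
\[
\|\tilde g(\cdot+h)-\tilde g\|_{L^1(\mathcal O')}\le C_{\mathcal O,\mathcal O',V}\,|h|^{1/4}\big(\|g\|_{L^\infty}+\|\T g\|_{L^1}\big).
\]
\end{lemma}
\begin{proof}
Extend $g$ by zero and set $g_s(z,v)=s^{-1}\int_0^sg(z+r(1,v),v)\ud r$. Near $\mathcal O'$ we have $\|g_s-g\|_{L^1}\le s\|\T g\|_{L^1}$ for small $s$. The $L^2$ averaging lemma of \cite{GLPS} gives
\[
\|\tilde g_s\|_{H^{1/2}(\R^{1+d})}\le C(\|g_s\|_{L^2}+\|\T g_s\|_{L^2})\le Cs^{-1}\|g\|_{L^\infty}.
\]
Now choose $s=|h|^{1/4}$.
\end{proof}

\begin{theorem}\label{thm:ex}
Let $\sigma_i\ge0$, $\eps,\kappa\in(0,1]$, and $f_0\ge0$ with $H(f_0)<\infty$. Then \eqref{kin} has a global renormalized solution.
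\end{theorem}
\begin{proof}
Replace $\kappa$ by $\kappa_n=\kappa(1+|\rho|/n)^{-p}$, and cut off the components of $u_0$ at $1/n$ and $n$. For large $n$ this does not increase the entropy. The coefficients $\kappa_nb_i$ and $\kappa_n\nu_i$ are bounded Lipschitz functions of $\rho$. Picard iteration therefore gives a global mild solution $u^n$, bounded from above and away from zero on bounded time intervals. It satisfies \eqref{cons}, \eqref{entropy}, and Lemma \ref{lem:point}, with $\kappa_n$ in place of $\kappa$.

On bounded sets of $(t,v)$, the dissipation $e^n$ is bounded in $L^1$, and $u^n,\rho^n$ are equi-integrable. By \eqref{pt2}, $\T_\eps\varphi^L(u^n)$ is also equi-integrable for each $L$. By Lemma \ref{lem:av}, the averages $\int_{B_V}\varphi_i^L(u^n)\chi_i\ud v$ are relatively compact in $L^1_{loc}$. They approximate $\rho_i^n$ uniformly in $n$, by \eqref{apriori}. Along a subsequence we thus have $\rho^n\to\rho$ in $L^1_{loc}$ and a.e., and $u^n$ generates a Young measure $\mu$, whose barycenter $u$ is the weak limit.

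Denote by $\langle\cdot\rangle$ the $\mu$-average in the variable $u$, with $\rho$ fixed. The functions $e_i$ are nonnegative, lower semicontinuous in $(\kappa,\rho,u)$, and convex in $u$. Hence $e\le\langle e\rangle\in L^1_{loc}$, and \eqref{entropy} holds for a.e.\ $t$. The linear equation \eqref{cons} passes to the limit by \eqref{apriori}.

By equi-integrability, $w^L=\langle\varphi^L\rangle$ solves $\T_\eps w^L=\langle\nabla\varphi^L\,q\rangle\in L^1_{loc}$ with initial value $\varphi^L(u_0)$. Therefore
\[
\T_\eps\xi(w^L)=\nabla\xi(w^L)\cdot\langle\nabla\varphi^L\,q\rangle .
\]
Since $q$ is affine in $u$, we have $w^L\to u$ and $\langle\nabla\varphi^Lq\rangle\to q$ a.e.\ as $L\to\infty$, and
\[
|\langle\nabla\varphi^Lq\rangle|\le C\Big(|\rho|+U+\kappa|b|+\kappa\sum_i\nu_iu_i\Big).
\]
Let $\nabla\xi$ be supported in $\{|w|\le K\}$, and let $L\ge2K$. At points where $|w^L|\le K$, the set $\{|w|\le2K\}$ has $\mu$-measure at least $1/2$. Integrating the first estimate in \eqref{pt2} over this set gives $\kappa(|a|+|b|)\le C_K+2\langle e\rangle$. The second estimate then bounds $\kappa\nu_iu_i$. So dominated convergence yields the renormalized equation, with initial value $\xi(u_0)$.

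Finally, each $\varphi^L(u)$ is continuous in time with values in $L^1(\TT^d\times B_V)$. By \eqref{apriori}, $f$ is continuous with values in $L^1$, and \eqref{entropy} extends to all $t$.
\end{proof}

\subsection{Formal macroscopic limits}
Let $\eps\to0$ and $\kappa\to\kappa_0$. To leading order $u_i=\rho_i$, and the part of the equation which is odd in $v$ gives
\begin{equation}\label{fick}
J_i=-\frac{D_i\nabla_x\rho_i}{\sigma_i+\kappa_0\nu_i(\rho)},\qquad D_i=\int v\otimes v\,\chi_i\ud v .
\end{equation}
This has to be combined with $\partial_t\rho+\nabla_x\cdot J=\kappa\eps^{-2}R(\rho)$. For $\kappa=\eps^2$ the result is the reaction-diffusion system
\begin{equation}\label{RD}
\partial_t\rho_i=\nabla_x\cdot(\sigma_i^{-1}D_i\nabla_x\rho_i)+R_i(\rho),\qquad \rho(t=0)=\rho_0:=\int f_0\ud v .
\end{equation}
For $\kappa\gg\eps^2$ the reactions force $\rho\in\mathcal E$, and \eqref{cons}, \eqref{fick} form a cross-diffusion system for $W\rho$. The scaling of \cite{NS} is $\kappa=1$.

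\section{Long time properties}\label{sec:long}
From now on all $\sigma_i$ are positive, $H(f_0)<\infty$, and $f$ is any renormalized solution. Two consequences of scattering are
\begin{equation}\label{micro}
\|f-\rho\chi\|_{L^1(\TT^d\times\R^d)}\le C\big(\sqrt\cD+\cD\big),\qquad
\Big|\int vw\chi_i\ud v\Big|^2\le Cm\int\Psi(w,s)\chi_i\ud v .
\end{equation}
The second estimate holds for all $s\ge0$ and $w=w(v)\ge0$, with $m=\int w\chi_i\ud v$. The first follows from \eqref{elem}. For the second it suffices to consider the minimizer $s=m$. By \eqref{chi}, $l(k)=\log\int e^{k\cdot v}\chi_i\ud v\le C|k|^2$. Now use \eqref{elem} with $\tau=k\cdot v-l(k)$, integrate, and optimize over $k\in\R^d$.

Transport converts the dissipation into spatial regularity. Let
\[
\mathcal I(t_0)=\eps^{-2}\int_{t_0}^\infty\cD\ud t\le H(f_0).
\]

\begin{lemma}\label{lem:transl}
For $T\ge1$, $L\ge2$, $|h|\le\sqrt d$, and $\mathcal I=\mathcal I(t_0)$,
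\[
\int_{t_0}^{t_0+T}\!\!\int|\rho(t,x+h)-\rho(t,x)|\ud x\ud t\le C(|h|+\eps)\big(L^{p/2}\sqrt{T\mathcal I}+\mathcal I\big)+\frac{CT}{\log L}.
\]
\end{lemma}
\begin{proof}
By \eqref{apriori} we may replace $\rho$ by $G=\varphi^L(\rho)$. Let $g=\varphi^L(u)$ and $Q=L^{p/2}\sqrt{T\mathcal I}+\mathcal I$. In $L^1((t_0,t_0+T+\sqrt d)\times\TT^d\times B_2)$, estimates \eqref{micro} and \eqref{qbound} give
\[
\|g-G\|\le C\eps Q,\qquad \|(\eps\partial_t+v\cdot\nabla_x)g\|\le CQ .
\]
With $s=|h|$, the functions $G(t,x)$ and $G(t+\eps s,x+sv)$ therefore differ by at most $C(s+\eps)Q$ in $L^1((t_0,t_0+T)\times\TT^d\times B_2)$. Apply this at $(x,v)$ and at $(x+h,v-h/s)$, with $v\in B_1$. The two end points coincide, and the claim follows.
\end{proof}

The compatibility class of the data is $\mathcal P=\{\rho\ge0:W\rho=W\int\rho_0\ud x\}$. If it contains a positive vector, it contains exactly one positive equilibrium \cite{HJ}. As in \cite{FT}, we exclude further equilibria on its boundary.

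\begin{theorem}\label{thm:decay}
Let $\eps^2\le\kappa\le1$ and $\mathcal E\cap\mathcal P=\{\rho_\infty\}$ with $\rho_\infty\in(0,\infty)^N$. Then $f(t)\to f_\infty:=(\rho_{\infty,i}\chi_i)_i$ in $L^1(\TT^d\times\R^d)$ as $t\to\infty$, and
\[
\frac1T\int_0^T\|f(t)-f_\infty\|_{L^1}\ud t\le\frac C{\log T}\qquad\text{for }T\ge2,
\]
where $C$ also depends on $\rho_\infty$, but not on $\eps$ and $\kappa$.
\end{theorem}
\begin{proof}
The polynomial map $P=(F_r-F_r')_r$ vanishes in $\mathcal P$ only at $\rho_\infty$. If $Ww=0$ and $P'(\rho_\infty)w=0$, then $w/\rho_\infty$ is orthogonal to all $y_r'-y_r$, hence to $w$, and so $w=0$. Consequently $|\rho-\rho_\infty|\le C|P(\rho)|$ on bounded subsets of $\mathcal P$.

The mean $\bar\rho(t)=\int\rho\ud x$ lies in $\mathcal P$ and is bounded by some $C_0$. On at least half of the torus $|\rho|\le2C_0$, and there $|P(\bar\rho)|\le C(\sqrt{\Gamma(\rho)}+|\rho-\bar\rho|)$. Together with \eqref{micro} this gives
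\[
\|f-f_\infty\|_{L^1}\le C\big(\sqrt{\cD/\kappa}+\cD+\|\rho-\bar\rho\|_{L^1}\big).
\]
Integrating Lemma \ref{lem:transl} over $h\in[0,1]^d$, we obtain
\[
\frac1T\int_{t_0}^{t_0+T}\|f-f_\infty\|_{L^1}\ud t\le C\Big(L^{p/2}\sqrt{\mathcal I(t_0)/T}+\mathcal I(t_0)/T+\frac1{\log L}\Big).
\]
The choice $t_0=0$, $L=2T^{1/(2p)}$ proves the rate. For $T=1$, the left hand side tends to zero as $t_0\to\infty$, since $\mathcal I(t_0)\to0$ and $L$ is arbitrary. Now fix $L>|\rho_\infty|+1$. By \eqref{qbound}, $\T_\eps\varphi^L(u)$ tends to zero in $L^1((t_0,t_0+1)\times\TT^d\times B_V)$. Integration along characteristics gives $\varphi^L(u(t_0))\to\rho_\infty$ in $L^1(\TT^d\times B_V)$. So $u(t_0)\to\rho_\infty$ locally in measure, and \eqref{apriori} completes the proof.
\end{proof}

The rate cannot be improved in general, because a dense droplet can be opaque to its own particles.

\begin{theorem}\label{thm:sharp}
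Consider $2A\rightleftharpoons2B$ with unit rate constants, $\eps=\kappa=1$, and $d\ge3$. For every large $T$ there are data with $\rho_\infty=(1,1)$ and with entropy bounded independently of $T$, such that every renormalized solution satisfies
\[
\|f(t)-f_\infty\|_{L^1}\ge1/\log T\qquad\text{for }0\le t\le T.
\]
For every $\gamma>0$ there are fixed data of finite entropy and $c>0$ such that $\|f(t)-f_\infty\|_{L^1}\ge c(\log t)^{-1-\gamma}$ for all large $t$.
\end{theorem}
\begin{proof}
Here $\omega_i\ge2\rho_i$, so \eqref{micro} gives $|J|^2\le C\bar e$, and $J$ is bounded in $L^2((0,\infty)\times\TT^d)$. Test the conservation law for $|\rho|$ with $\zeta(|x|/r)$, whose gradient has $L^2$-norm $Cr^{(d-2)/2}$. For $\int|\rho_0|\ud x=2$ and small $r$ we get
\[
\|f(t)-f_\infty\|_{L^1}\ge\int_{|x|<r}|\rho_0|\ud x-Cr^d-C\sqrt{t\,r^{d-2}} .
\]
We take $f_{0,i}=\rho_{0,i}\chi_i$. For the first claim let $r=T^{-2}$, $\theta=1/\log T$, and $\rho_{0,i}=1-\theta+\theta\one_{B_r}/|B_r|$. For the second let $\rho_{0,i}$ be the probability density proportional to $|x|^{-d}|\log|x||^{-2-\gamma}\one_{B_{1/4}}$, and let $r=t^{-2}$.
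\end{proof}

\section{Rigorous macroscopic limits}\label{sec:limit}
Let $f^\eps$ be renormalized solutions with fixed data $f_0$, for a sequence $\eps\to0$ with $\kappa\to\kappa_0\in[0,1]$. Subsequences are not relabeled, and convergence is understood on every bounded time interval.

\subsection{The fluxes and the fast-reaction limit}

\begin{lemma}\label{lem:flux}
Suppose that $\rho^\eps\to\rho$ in $L^1$. Then $f_i^\eps\to\rho_i\chi_i$ in $L^1$. Along a subsequence, $v(f_i^\eps-\rho_i^\eps\chi_i)/\eps$ converges weakly in $L^1$, and $J_i^\eps\rightharpoonup J_i\in\sqrt{\rho_i}\,L^2((0,\infty)\times\TT^d)$. For all $\xi\in C^1$ with compactly supported gradient,
\begin{equation}\label{renfick}
\nabla_x\xi(\rho)=-\sum_i\partial_i\xi(\rho)\,(\sigma_i+\kappa_0\nu_i(\rho))\,D_i^{-1}J_i .
\end{equation}
If $\kappa_0=0$, then $J_i=-\sigma_i^{-1}D_i\nabla_x\rho_i$ and $\nabla_x\sqrt{\rho_i}\in L^2((0,\infty)\times\TT^d)$.
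\end{lemma}
\begin{proof}
The first claim follows from \eqref{micro}. By \eqref{entropy}, $\gamma_i^\eps=(\sqrt{u_i^\eps}-\sqrt{\rho_i^\eps})/\eps$ is bounded in $L^2(\ud t\ud x\,\chi_i\ud v)$. Let $\gamma_i$ be a weak limit. By \eqref{elem},
\[
\alpha|v|^2u_i^\eps\le\Psi(u_i^\eps,\rho_i^\eps)+\rho_i^\eps e^{\alpha|v|^2},
\]
which controls large velocities. Hence $(1+|v|)(\sqrt{u_i^\eps}+\sqrt{\rho_i^\eps})$ converges strongly in the same space. With $r_i^\eps=(u_i^\eps-\rho_i^\eps)/\eps$ and $r_i=2\sqrt{\rho_i}\gamma_i$, it follows that $(1+|v|)r_i^\eps\chi_i\rightharpoonup(1+|v|)r_i\chi_i$ in $L^1$, and $J_i=\int vr_i\chi_i\ud v$.

Let $\nabla\xi$ be supported in $\{|w|\le K\}$. We multiply
\[
(\eps\partial_t+v\cdot\nabla_x)\xi(u^\eps)=\sum_j\partial_j\xi(u^\eps)\big(\kappa R_j(\rho^\eps)/\eps-\omega_j(\rho^\eps)r_j^\eps\big)
\]
by $v\chi_i$ and integrate over $B_V$. By \eqref{qbound} the right hand side is at most $C_K(\sqrt e+e)/\eps$, which is equi-integrable. So we may discard the set $\{U^\eps\le K,\ |\rho^\eps|>2K\}$, whose measure tends to zero. On $\{|\rho^\eps|\le2K\}$ the function $\kappa R_j/\eps$ is bounded in $L^2$ and independent of $v$, while $\int_{B_V}\partial_j\xi(u^\eps)v\chi_i\ud v\to0$ in $L^2$. The limit is therefore $\nabla_x\xi(\rho)=\sum_j\partial_j\xi(\rho)Z_j$, with
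\[
Z_j=-(\sigma_j+\kappa_0\nu_j(\rho))\Big(\int_{B_V}v\otimes v\chi_i\ud v\Big)^{-1}\int_{B_V}vr_j\chi_i\ud v .
\]
The choice $\xi=\varphi_j^L$ shows that $Z_j$ does not depend on $i$ and $V$. Taking $i=j$ and $V\to\infty$ gives \eqref{renfick}. For $\kappa_0=0$ we may let $L\to\infty$ in \eqref{renfick} with $\xi=\varphi_i^L$, by dominated convergence. The bound for $\nabla_x\sqrt{\rho_i}$ then follows from $J_i\in\sqrt{\rho_i}L^2$.
\end{proof}

For fast reactions we assume, as in \cite{MPS}, that equilibria are determined by the conserved quantities. This holds, for instance, for every single reversible reaction in which no species occurs on both sides.

\begin{theorem}\label{thm:fast}
Let $\kappa/\eps^2\to\infty$, and let $W$ be injective on $\mathcal E$. Then, along a subsequence, $f_i^\eps\to\rho_i\chi_i$ in $L^1$, where $\rho\in\mathcal E$ a.e. The limit solves \eqref{cons} in the sense of distributions with initial value $W\rho_0$, and \eqref{fick} in the sense of \eqref{renfick}.
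\end{theorem}
\begin{proof}
By \eqref{micro}, $J^\eps$ is bounded in $L^1$. By \eqref{cons}, every fixed spatial mollification of $W\rho^\eps$ is thus bounded in $W^{1,1}((0,T)\times\TT^d)$. With Lemma \ref{lem:transl} this shows that $W\rho^\eps$ converges in $L^1$ along a subsequence. Moreover $\iint\Gamma(\rho^\eps)\le\eps^2H(f_0)/\kappa\to0$. The Young measure of $\rho^\eps$ is therefore concentrated on the intersection of $\mathcal E$ with a level set of $W$, which is a single point. Since $\rho^\eps$ is equi-integrable, it converges in $L^1$, and Lemma \ref{lem:flux} applies.
\end{proof}

\subsection{Estimates on the scale of the mean free path}
For $\kappa=\eps^2$ we need a balance law for each species. The joint truncation $\varphi^L(u)$ does not provide one, because the scattering term of species $j$ has mean zero only with respect to its own profile $\chi_j$. We therefore truncate each species separately, and control the reactions by a geometric argument.

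In this subsection we rescale to $\eps=1$, and $u$ is a renormalized solution on the cell $\cC_{16}$, where $\cC_r=(-r,r)\times B_r\subset\R^{1+d}$. We set
\[
\Delta=\int_{\cC_{16}}\bar e\ud z,\qquad \lambda_0=\kappa^{-1/(4p)},\qquad L=\lambda_0^{1/10},\qquad \beta(s)=\int_0^s\zeta\Big(\frac{\log r}{\log L}\Big)\ud r .
\]
The function $\beta$ is concave, equals $s$ for $s\le L$, is constant for $s\ge L^2$, and is bounded by $\min\{s,L^2\}$. Moreover
\begin{equation}\label{beta}
|\beta'(s)-\beta'(t)|\le C\frac{|\log(s/t)|}{\log L},\qquad \Psi(\beta(s),\beta(t))\le\Psi(s,t).
\end{equation}
The last inequality follows by differentiation in $s$, since $0\le\beta'\le1$ and $\beta(s)/s$ is nonincreasing. Fix $0\le\psi\in C_c^\infty(\cC_1)$ with $\int\psi=1$, and define
\[
m_i=\int\beta(u_i)\chi_i\ud v,\qquad j_i=\int v\beta(u_i)\chi_i\ud v,\qquad \bar m=\int\psi m\ud z,\qquad K=1+|\bar m| .
\]
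Throughout the subsection we assume $K\le c_0L$ with a sufficiently small constant $c_0$. In particular $\kappa$ is small. The constants $C$ do not depend on $K$.

A \emph{slow line} is a segment $\{(t,x_0+tv):|t|<3\}\subset\cC_7$ with $x_0\in B_4$ and $v\in B_1$. Slow lines carry the measure $\ud x_0\ud v$, and functions of $(z,v)$ are evaluated on them at their velocity. For $z\in\cC_2$ and $v\in B_1$, the slow line through $z$ with velocity $v$ is denoted by $\ell_{z,v}$.

We start with a local Poincar\'e inequality.

\begin{lemma}\label{lem:poinc}
There is $c\in[0,\infty)^N$ with $|c|\le CK$ such that
\begin{equation}\label{poinc}
\int_{\cC_1}\Big(|\varphi^{\lambda_0}(\rho)-c|+\sum_i\int|\beta(u_i)-c_i|\chi_i\ud v\Big)\ud z\le C\big(\sqrt{K\Delta}+\Delta\big).
\end{equation}
The set $\{z\in\cC_1:|\rho|\ge\lambda_0\}$ and the set of slow lines on which $U$ reaches $\lambda_0$ have measure at most $C\Delta/\lambda_0$. Furthermore
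\begin{equation}\label{grad}
\Big|\int m\nabla_x\psi\ud z\Big|^2+\Big|\int\psi j\ud z\Big|^2\le CK\Delta .
\end{equation}
\end{lemma}
\begin{proof}
For $w,w'\in[0,\infty)^N$ let $\Theta(w,w')=|w-w'|^2/(|w|+|w'|)$, with $\Theta(0,0)=0$. It is comparable to $|w-w'|^2/(|w|+|w-w'|)$. Hence it satisfies the triangle inequality up to a constant factor, and
\begin{equation}\label{Theta}
|w-w'|\le\sqrt{2|w'|\Theta}+\Theta,\qquad |w|\le2|w'|+C\Theta,\qquad \Theta(u,\rho)\le Ce,
\end{equation}
the last by the Cauchy--Schwarz inequality. Also $\Theta(\varphi^{\lambda_0}(w),\varphi^{\lambda_0}(w'))\le C\Theta(w,w')$. This is clear if both norms are below $4\lambda_0$ or both are above $2\lambda_0$. In the remaining case $\Theta(w,w')\ge\lambda_0/C$.

Let $g=\varphi^{\lambda_0}(u)$ and $G=\varphi^{\lambda_0}(\rho)$. Since $\kappa\lambda_0^p\le1$, \eqref{pt1} gives $|\T g|\le C(\sqrt{|g|e}+e)$. On a characteristic segment in $\cC_{16}$ with $E=\int e\ud t$, the oscillation of $g$ is thus at most $C(\sqrt{E\sup|g|}+E)$. It follows that $\sup|g|\le2\inf|g|+CE$, and then that any two values of $g$ on the segment satisfy $\Theta\le CE$.

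Points $z\in\cC_7$ and $z'\in(15,16)\times B_1$ are joined by a segment with velocity $v\in B_1$. Therefore
\[
\Theta(G(z),G(z'))\le C\Big(e(z,v)+e(z',v)+\int_{[z,z']}e\ud t\Big).
\]
We integrate over $z$ and $z'$, using $v$ as a variable instead of $x'$. The result is at most $C\Delta$. For a suitable $z'$, the vector $c=G(z')$ thus satisfies the first of the estimates
\begin{equation}\label{P0}
\int_{\cC_7}\Theta(G,c)\ud z\le C\Delta,\qquad \iint\sup_\ell\Theta(g,c)\ud x_0\ud v\le C\Delta .
\end{equation}
The second one, for slow lines $\ell$, follows from the first by the triangle inequality and averaging along $\ell$.

Since $\sum_i\beta(u_i)\ge\min\{U,L\}$ and $|\bar m|\le K\le c_0L$, we have $U\le CK$ on a subset of $\cC_1\times B_1$ of measure at least $1/C$. By \eqref{Theta} and \eqref{P0}, $|c|\le C(K+\Delta)$. If $\Delta\ge K$ we replace $c$ by $0$, which preserves \eqref{P0}. So in all cases $|c|\le CK\le L/2$. The two measure estimates now follow from \eqref{P0}, and so does the bound for the first term in \eqref{poinc}.

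For the second term we note that $|\beta(\rho_i)-c_i|\le|G-c|$. This is clear if $|\rho|\le\lambda_0$, and otherwise $|G-c|\ge\lambda_0/2\ge L^2$. By \eqref{elem} and \eqref{beta},
\[
\int|\beta(u_i)-\beta(\rho_i)|\chi_i\ud v\le C\big(\sqrt{\beta(\rho_i)\bar e}+\bar e\big).
\]
Since $\int_{\cC_1}\beta(\rho_i)\ud z\le C(K+\Delta)$, this proves \eqref{poinc}.

By \eqref{micro} and \eqref{beta}, $|j_i|^2\le Cm_i\bar e$, which gives the bound for $j$ in \eqref{grad}. For $\Delta\le K$, the bound for $m$ follows from \eqref{poinc}. For $\Delta>K$ we use $|\nabla\psi|^2\le C\psi$ to get $|\int m\nabla_x\psi|^2\le C|\bar m|\int_{\cC_1}|m|\le CK(K+\Delta)$.
\end{proof}

Let $\hat\rho(z)$ be the smallest number such that $U(z,\cdot)\le\hat\rho(z)$ on at least half of $B_1$. On this half there is a velocity with $e\le C\bar e$. Using the first estimate of \eqref{pt2} at that velocity, we obtain for \emph{all} velocities
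\begin{equation}\label{median}
\kappa(b_i+\nu_iu_i)\le C_\eta\kappa(1+\hat\rho)^p+\eta(\bar e+e_i).
\end{equation}
The next lemma is the key to the limit. Its point is that the direction is arbitrary, although only the dissipation of slow particles is available for all species at once. Lines parallel to a unit vector $\vartheta\in\R^{1+d}$ are measured by the Lebesgue measure on $\vartheta^\perp$.

\begin{lemma}\label{lem:lines}
For every unit vector $\vartheta$, the lines $\ell$ parallel to $\vartheta$ with
\begin{equation}\label{bad}
\int_{\ell\cap\cC_1}\hat\rho^{\,p}\,\one_{\{\hat\rho>\lambda_0\}}\ud s>\frac1{\lambda_0}
\end{equation}
have measure at most $C\lambda_0^{-1/3}(\kappa+\Delta)$, with $C$ independent of $\vartheta$.
\end{lemma}
\begin{proof}
Let $\lambda_{n+1}=\lambda_n^{p+1}$, $A=8p(p+1)^2+16p$, and
\[
E_n=\Big\{z\in\cC_{1+2^{-n}}:\ |\{v\in B_1:U(z,v)\ge\lambda_n\}|\ge\big(\tfrac12-2^{-n-2}\big)|B_1|\Big\}.
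\]
Then $\cC_1\cap\{\hat\rho>\lambda_n\}\subset E_n$. If the lengths satisfy $|\ell\cap E_n|<\lambda_n^{-A}$ for all $n\ge0$, the integral in \eqref{bad} is at most $\sum_n\lambda_{n+1}^p\lambda_n^{-A}\le1/\lambda_0$. So it suffices to estimate the sets $\mathcal L_n$ of lines parallel to $\vartheta$ for which $n$ is the first index with $|\ell\cap E_n|\ge\lambda_n^{-A}$.

\emph{Step 1: Neighboring slow lines.} Let $n\ge1$, $\lambda=\lambda_{n-1}$, $\Lambda=\lambda_n$, and $|h|\le2\lambda^{-A}$. We construct a set $\mathcal M_h$ of slow lines of measure at most $C\lambda^{-1/2}(\kappa+\Delta)$, such that almost no other slow line contains a point $z\in\cC_2$ with
\begin{equation}\label{jump}
U(z,v)\ge\Lambda,\qquad U(z+h,v)\le\lambda .
\end{equation}
The collision rate $\cA$ has no regularity, so we introduce the substitute $\tilde\cA=\cA(\tilde\rho)+\tilde U$, where
\[
\tilde\rho=\frac1{|B_1|}\int_{B_1}\zeta(U/\Lambda^{p+1})\,u\ud v,\qquad \tilde U=\frac1{|B_1|}\int_{B_1}\min\{U,\Lambda\}\ud v .
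\]
We claim that
\begin{equation}\label{compare}
\tilde\cA\le C\cA,\qquad \cA\,\one_{\{U\le\Lambda\}}+\min\{U,\Lambda\}\le C(\tilde\cA+\bar e+e).
\end{equation}
The first estimate holds because $\tilde\rho_j\le C\rho_j$ and $\tilde U\le C|\rho|\le C\cA$. By \eqref{Theta},
\[
\min\{U,\Lambda\}\le2\min\{|\rho|,\Lambda\}+Ce\le4\tilde U+C(\bar e+e).
\]
If $U\le\Lambda$ and $|\rho|>2\Lambda^p$, then $e\ge\Lambda^p/C$, and \eqref{pt1} gives $\cA\le Ce$. If $|\rho|\le2\Lambda^p$, then $U\le\Lambda^{p+1}$ on three quarters of $B_1$. In this case $\tilde\rho_j<\rho_j/4$ forces $u_j<\rho_j/2$ on a quarter of $B_1$, and therefore $\omega_j\rho_j\le C\bar e$. So each monomial of $\cA$ is bounded either by $C\bar e$ or by $4^p$ times its value at $\tilde\rho$. This proves \eqref{compare}.

Lemma \ref{lem:av}, estimate \eqref{qbound}, and the choice of $A$ give
\[
\|\tilde\cA(\cdot+h)-\tilde\cA\|_{L^1(\cC_7)}\le C|h|^{1/4}\Lambda^{2p(p+1)}(1+\Delta)\le C\lambda^{-4p}(1+\Delta)\le C(\kappa+\Delta).
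\]
Let $\mathcal M_h$ be the set of slow lines along which the time integral of
\[
e(z,v)+e(z+h,v)+\bar e(z)+|\tilde\cA(z+h)-\tilde\cA(z)|
\]
is at least $\sqrt\lambda$. By Chebyshev's inequality it has the asserted measure.

Suppose that \eqref{jump} holds on a line outside $\mathcal M_h$, and let $I$ be the segment of duration $\lambda^{-p}$ on this line starting at $z$. By \eqref{qbound}, $\min\{U,2\lambda\}$ varies by at most $C\sqrt\lambda$ on $I+h$, so $U<2\lambda$ there. Then \eqref{pt1} gives $\int_{I+h}\cA\ud t\le C\sqrt\lambda$. By \eqref{compare} and the definition of $\mathcal M_h$, we get first $\int_I\tilde\cA\ud t\le C\sqrt\lambda$ and then
\begin{equation}\label{onI}
\int_I\big(\cA\,\one_{\{U\le\Lambda\}}+\min\{U,\Lambda\}\big)\ud t\le C\sqrt\lambda .
\end{equation}
By \eqref{pt1} and \eqref{onI}, $\min\{U,\Lambda\}$ varies by at most $C\sqrt\lambda$ on $I$, so it stays above $\Lambda/2$. The integral in \eqref{onI} is then at least $\Lambda\lambda^{-p}/2=\lambda/2$. This is a contradiction, since $\lambda\ge\lambda_0$ is large.

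\emph{Step 2: Many slow lines through each point.} For $n\ge1$ let $Y_n$ be the average of $\one_{\mathcal M_{r\vartheta}}$ over $r\in(0,2\lambda_{n-1}^{-A})$. Let $Y_0$ be the indicator function of the slow lines on which $U$ reaches $\lambda_0$. We claim that, for a.e.\ $z\in E_n$ lying on a line of $\mathcal L_n$,
\begin{equation}\label{many}
\int_{B_1}Y_n(\ell_{z,v})\ud v\ge2^{-n-3}|B_1| .
\end{equation}
For $n=0$ this follows from the definition of $E_0$. For $n\ge1$ the line meets $E_{n-1}$ in length less than $\lambda_{n-1}^{-A}$. So for at least half of the values $r$, the point $z+r\vartheta$ lies in $\cC_{1+2^{1-n}}\setminus E_{n-1}$. For these values, \eqref{jump} holds with $h=r\vartheta$ on a fraction at least $2^{-n-2}$ of $B_1$. Step 1 now gives \eqref{many}.

\emph{Step 3: Counting.} Define the function $\pi$ as $\one_{E_n}/|\ell\cap E_n|$ on each line $\ell\in\mathcal L_n$, and as zero elsewhere. Then $\int\pi=|\mathcal L_n|$ and $\pi\le\lambda_n^A$, and the integral of $\pi$ over any ball of radius $r$ is at most $Cr^d$. We use the pointwise bound for $|z-z'|\le\lambda_n^{-A}$ and dyadic shells otherwise. This gives $\int\pi(z')|z-z'|^{-d}\ud z'\le C\log\lambda_n$ for $z\in\cC_2$. The integrals $X\pi(x_0,v)=\int\pi(t,x_0+tv)\ud t$ over slow lines therefore satisfy
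\[
\iint(X\pi)^2\ud x_0\ud v=\iint_{|x-x'|<|t-t'|}\frac{\pi(z)\pi(z')}{|t-t'|^d}\ud z\ud z'\le C|\mathcal L_n|\log\lambda_n .
\]
Multiply \eqref{many} by $\pi$ and integrate. Since $0\le Y_n\le1$, we obtain
\[
2^{-n}|\mathcal L_n|\le C\iint Y_n\,X\pi\ud x_0\ud v\le C\Big(|\mathcal L_n|\log\lambda_n\iint Y_n\ud x_0\ud v\Big)^{1/2}.
\]
By Lemma \ref{lem:poinc} and Step 1, this means
\[
|\mathcal L_0|\le C\frac{\log\lambda_0}{\lambda_0}\Delta,\qquad |\mathcal L_n|\le C4^n\frac{\log\lambda_n}{\sqrt{\lambda_{n-1}}}(\kappa+\Delta)\quad(n\ge1).
\]
Summation over $n$ completes the proof.
\end{proof}

We can now derive the balance law.

\begin{lemma}\label{lem:balance}
For every $K_0$ there is a function $\delta(\kappa)$, tending to zero as $\kappa\to0$ and independent of the solution, such that $K\le K_0$ implies
\[
\Big|\int(m\,\partial_t\psi+j\cdot\nabla_x\psi)\ud z+\kappa R(\bar m)\Big|\le\delta(\kappa)(\kappa+\Delta).
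\]
\end{lemma}
\begin{proof}
Fix $i$. Integrals and measures $|\cdot|$ refer to $\ud z\,\chi_i\ud v$ on $\cC_1\times\R^d$, and $\approx$ means equality up to an error of the asserted size. Let $\mathcal B$ be the set of $(z,v)$ such that the line through $z$ with direction $(1,v)$ satisfies \eqref{bad}. By Lemma \ref{lem:lines}, its section at each $v$ has volume at most $C\lambda_0^{-1/3}(\kappa+\Delta)$. Since $L^3=\lambda_0^{3/10}$, we have $L^3\iint_{\mathcal B}(1+|v|)\approx0$.

By \eqref{median}, $q$ is integrable along almost all other lines, so $\T u=q$ holds on them. Hence
\[
-\int(m_i\partial_t\psi+j_i\cdot\nabla_x\psi)\ud z\approx\iint_{\mathcal B^c}\psi\beta'(u_i)\big(\sigma_i(\rho_i-u_i)+\kappa(b_i-\nu_iu_i)\big).
\]

\emph{Scattering.} Note that $\int(\rho_i-u_i)\chi_i\ud v=0$ and $\sigma_i(u_i-\rho_i)\log(u_i/\rho_i)\le e_i$. So the scattering term, integrated over all of $\cC_1\times\R^d$, equals
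\[
\iint\psi\,(\beta'(u_i)-\beta'(\rho_i))\,\sigma_i(\rho_i-u_i),
\]
which by \eqref{beta} is at most $C\Delta/\log L$ in modulus. The part over $\mathcal B$ is also negligible, because
\[
\beta'(u_i)|\rho_i-u_i|\le L^3+Ce_i/\log L .
\]
Indeed, if $u_i\le L^2$ and $\rho_i>L^3$, then $e_i\ge\sigma_i\rho_i(\log L-1)$.

\emph{Reactions.} Let $\mathcal S=\mathcal B^c\cap\{|\rho|\le\lambda_0,\ u_i\le L\}$. By Lemma \ref{lem:poinc}, $|\mathcal S^c|\le C_{K_0}Q$ with $Q=\kappa+\sqrt\Delta+\Delta$. Moreover
\[
\kappa\lambda_0^pQ=\kappa^{3/4}Q\le C\kappa^{1/4}(\kappa+\Delta)\approx0 .
\]
On $\mathcal S$ we have $\beta'(u_i)=1$ and $|b_i-\nu_iu_i-R_i(c)|\le C\lambda_0^p(|\rho-c|+|u_i-c_i|)$. By \eqref{poinc}, which also gives $|\bar m-c|\le C_{K_0}Q$,
\[
\kappa\iint_{\mathcal S}\psi\beta'(u_i)(b_i-\nu_iu_i)\approx\kappa R_i(c)\approx\kappa R_i(\bar m).
\]
Finally, by \eqref{median} and since \eqref{bad} fails outside $\mathcal B$,
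\[
\kappa\iint_{\mathcal S^c\setminus\mathcal B}(b_i+\nu_iu_i)\le C_\eta\kappa\big(\lambda_0^p|\mathcal S^c|+\lambda_0^{-1}\big)+C\eta\Delta .
\]
As $\eta$ is arbitrary, this is negligible as well.
\end{proof}

\subsection{The reaction-diffusion limit}
We return to the macroscopic variables and prove the main result. The notion of solution in it is that of \cite{Fi1}.

\begin{theorem}\label{thm:RD}
Let \eqref{chi} and \eqref{cb} hold, let all $\sigma_i$ be positive, and let $f_0\ge0$ with $H(f_0)<\infty$. Let $f^\eps$ be any renormalized solutions of \eqref{kin} with $\kappa=\eps^2$. Then every sequence $\eps\to0$ has a subsequence along which
\[
f_i^\eps\to\rho_i\chi_i\qquad\text{in }L^1((0,T)\times\TT^d\times\R^d)\text{ for all }T>0 .
\]
The limit satisfies $\rho_i\log\rho_i\in L^\infty(0,\infty;L^1(\TT^d))$ and $\nabla_x\sqrt{\rho_i}\in L^2((0,\infty)\times\TT^d)$. It is a renormalized solution of \eqref{RD}: for all $\xi\in C^2([0,\infty)^N)$ with compactly supported gradient and all $\phi\in C_c^\infty([0,\infty)\times\TT^d)$,
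\begin{multline}\label{renRD}
\int\xi(\rho_0)\phi(0)\ud x+\iint\xi(\rho)\partial_t\phi\ud x\ud t\\
=\sum_i\iint\Big(\sigma_i^{-1}D_i\nabla_x\rho_i\cdot\nabla_x\big(\partial_i\xi(\rho)\phi\big)-R_i(\rho)\partial_i\xi(\rho)\phi\Big)\ud x\ud t .
\end{multline}
\end{theorem}

\begin{proof}
\emph{Step 1: An approximate system.} We apply the previous subsection in the variables $(s,y)$, where $u^\eps$ is evaluated at $(t+\eps^2(16+s),x+\eps y)$, for each $t\ge0$ and $x\in\TT^d$. The quantities $\bar m$, $\eps^{-1}\int\psi j$, and $\eps^{-2}\Delta$ then become functions $M^\eps$, $I^\eps$, and $\Delta^\eps$ of $(t,x)$. The first two are smooth, $M^\eps$ inherits the bound \eqref{apriori} for $\rho^\eps$, and $\int_0^\infty\!\int\Delta^\eps\ud x\ud t\le C$. Fix $K\ge2$. For small $\eps$, Lemmas \ref{lem:poinc} and \ref{lem:balance} show that on $\{|M^\eps|\le K^2\}$
\begin{equation}\label{approx}
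\begin{gathered}
|\partial_tM^\eps+\nabla_x\cdot I^\eps-R(M^\eps)|\le o(1)(1+\Delta^\eps),\\
|\nabla_xM^\eps|^2+|I^\eps|^2\le C(1+|M^\eps|)\Delta^\eps,
\end{gathered}
\end{equation}
with $C$ independent of $K$.

Define $\Phi^K$ like $\varphi^K$, with $\zeta(\log|w|/\log K)$ in place of $\zeta(|w|/K)$. It equals $w$ for $|w|\le K$ and is constant for $|w|\ge K^2$. Furthermore
\[
|\Phi^K(w)|\ge\min\{|w|,K\},\qquad |\nabla\Phi^K|\le C,\qquad (1+|w|)|\nabla^2\Phi^K(w)|\le C/\log K .
\]
By \eqref{approx} and the chain rule,
\begin{equation}\label{PhiM}
\partial_t\Phi^K(M^\eps)+\nabla_x\cdot\big(\nabla\Phi^K(M^\eps)I^\eps\big)=\nabla\Phi^K(M^\eps)R(M^\eps)+S^\eps,
\end{equation}
where $\limsup_{\eps\to0}\|S^\eps\|_{L^1((0,T)\times\TT^d)}\le C/\log K$, with $C$ independent of $T$.

\emph{Step 2: Compactness.} The functions $\Phi^K(M^\eps)$ are bounded in $L^2(0,T;H^1)$, and their time derivatives in $L^1(0,T;H^{-k})$ for large $k$. By \cite[Corollary 4]{Sim} they are relatively compact in $L^2((0,T)\times\TT^d)$. Since
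\begin{equation}\label{tail}
\sup_t\|\Phi^K(M^\eps)-M^\eps\|_{L^1(\TT^d)}\le C/\log K,
\end{equation}
a subsequence of $M^\eps$ converges in $L^1$ to some $\rho$. By \eqref{poinc}, on $\{|M^\eps|\le K\}$,
\[
\int_{\cC_1}\big|\varphi^{\lambda_0}(\rho^\eps)(t+\eps^2(16+s),x+\eps y)-M^\eps(t,x)\big|\ud s\ud y\le C_K\big(\eps\sqrt{\Delta^\eps}+\eps^2\Delta^\eps\big).
\]
By \eqref{apriori}, the set $\{|M^\eps|>K\}$ contributes uniformly little for large $K$, and $\varphi^{\lambda_0}(\rho^\eps)-\rho^\eps\to0$ in $L^1$. Hence $\rho^\eps\to\rho$ in $L^1$. Lemma \ref{lem:flux} and \eqref{apriori} now give the convergence of $f^\eps$ and the regularity of $\rho$.

The flux $I_i^\eps$ is a mollification of $\int\theta^\eps v(f_i^\eps-\rho_i^\eps\chi_i)\eps^{-1}\ud v$, where $\theta^\eps\in[0,1]$ is the difference quotient of $\beta$ between $u_i^\eps$ and $\rho_i^\eps$. Since $\theta^\eps\to1$ locally in measure, Lemma \ref{lem:flux} gives $I_i^\eps\rightharpoonup J_i=-\sigma_i^{-1}D_i\nabla_x\rho_i$ in $L^1$.

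\emph{Step 3: The initial layer.} We show that $M^\eps(0)\rightharpoonup\rho_0$. By \eqref{apriori}, $\|m-\rho^\eps\|_{L^1(\TT^d)}\le C/\log L\to0$ uniformly in time. It thus suffices to prove, for smooth $\phi=\phi(x)$, that
\[
\sup_{t\le17\eps^2}\Big|\int(\rho_i^\eps(t)-\rho_{0,i})\phi\ud x\Big|\to0 .
\]
Integrate the equation for $\varphi_i^\Lambda(u^\eps)$ against $\eps^{-2}\phi\chi_i$ over $(0,t)\times\TT^d\times B_V$. The transport term contributes $O(\eps)$. By \eqref{pt2} and \eqref{entropy}, the reaction terms contribute at most $C_{\eta,\Lambda}\eps^2+C_V\eta$. The scattering terms differ from $\sigma_i(\rho_i^\eps-u_i^\eps)$ by at most $C(|\rho^\eps|+U^\eps)\one_{\{U^\eps>\Lambda\}}$. By equi-integrability, the integral of this function over $\TT^d\times B_V$ tends to zero as $\Lambda\to\infty$, uniformly in $t$ and $\eps$. The same is true for $\varphi_i^\Lambda(u^\eps)-u_i^\eps$. Finally, by \eqref{apriori}, $\int_{B_V}(\rho_i^\eps-u_i^\eps)\chi_i\ud v$ and $\int_{|v|>V}f_i^\eps\ud v$ are $O(V^{-2})$ in $L^1(\TT^d)$. The claim follows by letting $\eps\to0$, $\eta\to0$, $\Lambda\to\infty$, and $V\to\infty$, in this order.

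\emph{Step 4: Removing the defect.} Let $w=\Phi^K(\rho)$, $\mathcal J=\nabla\Phi^K(\rho)J$, and $\mathcal R=\nabla\Phi^K(\rho)R(\rho)$ for $t>0$. For $t<0$ set $w=\Phi^K(\rho_0)$, $\mathcal J=0$, and $\mathcal R=0$. Passing to the limit in \eqref{PhiM} gives
\begin{equation}\label{defect}
\partial_tw+\nabla_x\cdot\mathcal J=\mathcal R+\mu^K\qquad\text{on }\R\times\TT^d,
\end{equation}
where $\mu^K$ is a measure of total variation at most $C/\log K$. It consists of the limit of $S^\eps$ and of the difference between $\Phi^K(\rho_0)$ and the weak limit of $\Phi^K(M^\eps(0))$, placed at $t=0$. The latter is controlled by Step 3 and \eqref{tail}.

For $t>0$ we have $\nabla_xw,\mathcal J\in L^2$, and $\mathcal R$ is bounded. Extend $\phi$ to a test function on $\R\times\TT^d$. We mollify \eqref{defect} in $x$ and $t$, apply the chain rule with $\xi$, and test with $\phi$. Removing first the mollification in $t$ and then that in $x$, we obtain
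\begin{multline*}
\Big|\int\xi(\Phi^K(\rho_0))\phi(0)\ud x+\int_0^\infty\!\!\int\Big(\xi(w)\partial_t\phi\\
+\sum_i\big(\mathcal J_i\cdot\nabla_x(\partial_i\xi(w)\phi)+\mathcal R_i\partial_i\xi(w)\phi\big)\Big)\ud x\ud t\Big|\le\frac{C_{\xi,\phi}}{\log K}.
\end{multline*}
Let $K$ be so large that $\xi$ is constant on $\{|w|\ge K\}$. Where $|\rho|<K$, we have $w=\rho$, $\nabla_xw=\nabla_x\rho$, $\mathcal J=J$, and $\mathcal R=R(\rho)$. Where $|\rho|\ge K$, we have $|w|\ge K$, so that $\xi(w)=\xi(\rho)$ and the derivatives of $\xi$ vanish at both points. Likewise $\xi(\Phi^K(\rho_0))=\xi(\rho_0)$. The expression inside the modulus is therefore the difference of the two sides of \eqref{renRD}. Letting $K\to\infty$ completes the proof.
\end{proof}

Whenever the renormalized solution of \eqref{RD} is unique, the whole family $f^\eps$ converges. In the setting of bounded Lipschitz domains, such uniqueness is proved in \cite{Fi2} for as long as a strong solution exists.

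\end{document}
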